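\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\Ho}{\mathcal H}
\newcommand{\J}{\mathbf J}
\newcommand{\ve}{\varepsilon}
\newcommand{\Dh}{\Delta_{\mathcal H}}
\newcommand{\K}{\mathbf K_{\mathcal H,J}}
\newcommand{\Rp}{\mathbf{Ric}_{\mathcal H,J^\perp}}
\newcommand{\Ric}{\mathbf{Ric}_{\mathcal H}}
\newcommand{\Fs}{F_{\mathrm{Sas}}}
\newcommand{\Fr}{F_{\mathrm{Rie}}}

\title{Sub-Laplacian comparison on Sasakian foliations\\ from the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the sharp comparison theorem for the horizontal Laplacian of the sub-Riemannian distance on a Sasakian foliation, both outside the cut-locus and globally in the sense of distributions. It rests on one scalar identity, obtained by differentiating the eikonal equation twice. No Riemannian approximation, Jacobi field, canonical frame or matrix Riccati comparison is needed. As a corollary, we obtain an explicit bound under a lower bound on the horizontal Ricci curvature alone.
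\end{abstract}

\tableofcontents

\section{Introduction}

The Riemannian Laplacian comparison theorem can be proved by differentiating $\|\nabla r\|=1$ twice and integrating along a geodesic. Its sharp analogue for the sub-Riemannian distance $r_0$ of a Sasakian manifold has been reached by two longer routes:
\begin{itemize}
\item The Hamiltonian route, taken by Agrachev and Lee \cite{AL} in dimension three and by Lee and Li \cite{LL} in all dimensions. One constructs the canonical frame of a Jacobi curve, computes its curvature, and compares solutions of matrix Riccati equations.
\item The approximation route of Baudoin, Grong, Kuwada and Thalmaier \cite{BGKT}, streamlined and extended to H-type foliations in \cite{BGRV}. One introduces Riemannian metrics $g_\ve$ and adapted connections, computes the Jacobi fields of model spaces, bounds the Hessian of the $g_\ve$-distance, and justifies the limit $\ve\to0$.
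\end{itemize}
Direct differentiation has also been used. The traced Bochner formula gives a bound that degenerates as $\ve\to0$ \cite[Section 2.6]{BGKT}. The work closest to ours is that of Lee \cite{Lee}, who differentiates the Hamilton--Jacobi equation twice and obtains a matrix Riccati equation for the Levi-Civita Hessian. He expands its solution at the pole and compares it with an explicit matrix, which gives a bound with an unspecified constant under non-negative Ricci curvature.

\medskip

We prove here the main theorem of \cite{BGKT}, recalled below as Theorem~\ref{main}, by direct differentiation. Put $X=\nabla_\Ho r_0$ and let $S$ be the Reeb field. We evaluate the Tanaka--Webster Hessian on a single vector field $W$ along a geodesic, chosen so that $[X,W]$ is horizontal. The terms of unknown sign then cancel, leaving
\[
\frac{d}{dt}\nabla^2r_0(W,W)=\|W_\Ho'\|^2+(Sr_0)\langle W_\Ho',\J W\rangle-\langle R(X,W_\Ho)W_\Ho,X\rangle-\|[X,W]\|^2 .
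\]
The theorem follows by dropping the last term and taking $W=f'\J X+fS$ and $W=qE$, where $f,q$ are scalar functions and $E$ is parallel. We never need to know how the Hessian behaves at the pole. Apart from the structure equations of the connection, the only result we quote is the existence of geodesic polar coordinates, which involves no curvature.

Several ingredients have earlier sources. Completing a square in this way is the Legendre--Picone device of the calculus of variations. The constraint on $W$ is the linearized horizontality condition from the second variation of length, which Rumin \cite{Rumin}, Hughen \cite{Hughen}, and Nitta and Sekiya \cite{NS} used for diameter bounds. The optimal $f$ is the case $\ve=0$ of a function appearing in \cite{BGKT}. The passage to distributions follows the usual Riemannian argument in polar coordinates.

\medskip

Section~\ref{sec:identity} establishes the identity and Section~\ref{sec:main} deduces the theorem. These two sections contain the whole proof. Section~\ref{sec:further} uses other test fields to obtain a bound under Ricci curvature alone and to recover the uniform estimate of \cite{BGKT} for the metrics $g_\ve$.

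\section{A Bochner type identity for the eikonal equation}\label{sec:identity}

\subsection{Framework}

Let $(\M,\mathcal F,g)$ be a Sasakian foliation, that is, the Reeb foliation of a Sasakian manifold. We assume that $\M$ is connected, complete and of dimension $n+1$. We write $\mu$ for the Riemannian volume, $S$ for the unit Reeb field, $\Ho=S^\perp$ for the horizontal bundle, and $W_\Ho$ for the horizontal part of a vector $W$. The complex structure $\J$ is skew-symmetric, with $\J S=0$ and $\J^2=-1$ on $\Ho$. In the normalization of \cite{BGKT}, the Bott (or Tanaka--Webster) connection $\nabla$ and its torsion $T$ satisfy
\begin{equation}\label{structure}
\nabla g=0,\qquad \nabla S=0,\qquad \nabla\J=0,\qquad T(U,V)=\langle \J U,V\rangle S ;
\end{equation}
see also \cite{DT}. The horizontal Laplacian is $\Dh=\operatorname{div}_\mu\nabla_\Ho=\mathbf{Tr}_\Ho\nabla^2$.

Let $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. Then
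\begin{equation}\label{RS}
R(\cdot,\cdot)S=0,\qquad R(S,\cdot)=0 .
\end{equation}
The first equality follows from $\nabla S=0$. For the second, note that $\nabla T=0$ and $T(S,\cdot)=0$, so the first Bianchi identity has no torsion terms. Hence $\langle R(S,U)V,W\rangle$ is symmetric in $(U,V)$. Being skew-symmetric in $(V,W)$, it vanishes.

For a unit vector $v\in\Ho$, complete $v,\J v$ to an orthonormal basis of $\Ho$ by $E_1,\dots,E_{n-2}$, and set
\[
\K(v,v)=\langle R(v,\J v)\J v,v\rangle,\qquad \Rp(v,v)=\sum_{i=1}^{n-2}\langle R(v,E_i)E_i,v\rangle .
\]
The sum of these two quantities is the horizontal Ricci curvature $\Ric(v,v)$.

\subsection{Differentiating the eikonal equation}

In the rest of this section, $u$ is a smooth function on an open subset of $\M$ with $\|\nabla_\Ho u\|=1$. We put
\[
X=\nabla_\Ho u,\qquad h=Su,\qquad AV=\nabla_V\nabla u=\nabla_VX+(Vh)S .
\]
Thus $\nabla^2u(U,V)=\langle AU,V\rangle$, and $\nabla_VX$ is horizontal. The skew-symmetric part of the Hessian is given by the torsion:
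\begin{equation}\label{skew}
\langle AU,V\rangle-\langle AV,U\rangle=-T(U,V)u=-h\langle \J U,V\rangle .
\end{equation}
For every $V$ we have $\langle AV,X\rangle=\frac12V\|X\|^2=0$. Taking $U=X$ in \eqref{skew} therefore gives
\begin{equation}\label{first}
AX=-h\J X,\qquad\text{that is,}\qquad \nabla_XX=-h\J X,\quad Xh=0 .
\end{equation}

Let $\gamma:[0,\ell]\to\M$ be an integral curve of $X$, and let a prime denote the covariant derivative along $\gamma$. We call a vector field $W$ along $\gamma$ \emph{admissible} if
\[
\langle W,S\rangle'=\langle \J X,W\rangle .
\]

\begin{lemma}[Bochner type identity]\label{key}
If $W$ is admissible, then
\begin{equation}\label{identity}
\frac{d}{dt}\nabla^2u(W,W)=\|W_\Ho'\|^2+h\langle W_\Ho',\J W\rangle-\langle R(X,W_\Ho)W_\Ho,X\rangle-\|W_\Ho'-\nabla_WX\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $W$ locally to a vector field, and put $B=\nabla_WX$ and $Z=W_\Ho'-B$. Both are horizontal. By admissibility, $[X,W]=W'-B-T(X,W)=Z$ along $\gamma$. The definition of $R$ then reads
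\[
(AW)'=\nabla_W(AX)+AZ+R(X,W)\nabla u .
\]
So the derivative of $\langle AW,W\rangle$ is the sum of the following four terms:
\begin{align*}
\langle\nabla_W(AX),W\rangle&=-(Wh)\langle \J X,W\rangle-h\langle \J B,W\rangle&&\text{by \eqref{first},}\\
\langle AZ,W\rangle&=\langle B,Z\rangle-h\langle \J Z,W\rangle&&\text{by \eqref{skew},}\\
\langle R(X,W)\nabla u,W\rangle&=-\langle R(X,W_\Ho)W_\Ho,X\rangle&&\text{by \eqref{RS},}\\
\langle AW,W'\rangle&=\langle B,W_\Ho'\rangle+(Wh)\langle \J X,W\rangle&&\text{by admissibility.}
\end{align*}
The terms containing $Wh$ cancel. Since $B+Z=W_\Ho'$, the terms containing $h$ add up to $h\langle W_\Ho',\J W\rangle$, and $\langle B,Z+W_\Ho'\rangle=\|W_\Ho'\|^2-\|Z\|^2$.
\end{proof}

\begin{proposition}[Horizontal index inequality]\label{index}
Let $f,q$ be smooth functions on $[0,\ell]$ such that
\[
f(0)=f'(0)=f(\ell)=0,\quad f'(\ell)=1,\qquad q(0)=0,\quad q(\ell)=1 .
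\]
Then
\begin{equation}\label{eq:index}
\Dh u(\gamma(\ell))\le\int_0^\ell\Big(f''^2-\K(X,X)f'^2+(n-2)q'^2-\Rp(X,X)q^2\Big)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{first}, $X'=-h\J X$ and $(\J X)'=hX$. The plane spanned by $X$ and $\J X$ is therefore parallel along $\gamma$, and its orthogonal complement in $\Ho$ has a parallel orthonormal frame $E_1,\dots,E_{n-2}$. The fields
\[
W_0=f'\J X+fS,\qquad W_i=qE_i\quad(1\le i\le n-2)
\]
are admissible and vanish at $t=0$. At $t=\ell$ they equal $\J X,E_1,\dots,E_{n-2}$. As $\nabla^2u(X,X)=0$, we get $\Dh u=\sum_{i=0}^{n-2}\nabla^2u(W_i,W_i)$ at $\gamma(\ell)$.

We have $(W_0)_\Ho'=f''\J X+hf'X$ and $\J W_0=-f'X$. So for $W_0$ the first two terms on the right of \eqref{identity} add up to $f''^2+h^2f'^2-h^2f'^2=f''^2$. For $W_i$ with $i\ge1$ they add up to $q'^2$. Now discard the last term of \eqref{identity}, sum over $i$, and integrate over $[0,\ell]$.
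\end{proof}

\section{Horizontal Laplacian comparison theorem}\label{sec:main}

Fix $x_0\in\M$ and let $r_0=d_0(x_0,\cdot)$ be the sub-Riemannian distance from $x_0$. Let $\Omega$ be the complement of $\mathbf{Cut}_0(x_0)\cup\{x_0\}$. It consists of the points $x\ne x_0$ that are joined to $x_0$ by a unique minimizing geodesic and are not conjugate to $x_0$ along it.

For $k\in\mathbb R$, let $s_k$ be the solution of $s_k''+ks_k=0$ with $s_k(0)=0$, $s_k'(0)=1$. Writing $\tau=\sqrt{|k|}\,t$, set
\[
D_k(t)=\begin{cases}k^{-2}(2-2\cos\tau-\tau\sin\tau)&\text{if }k>0,\\ t^4/12&\text{if }k=0,\\ k^{-2}(2-2\cosh\tau+\tau\sinh\tau)&\text{if }k<0.\end{cases}
\]
The comparison functions are
\[
\Fr(t,k)=\frac{s_k'(t)}{s_k(t)},\qquad \Fs(t,k)=\frac{D_k'(t)}{D_k(t)} .
\]

\begin{theorem}[Horizontal Laplacian comparison theorem, {\cite[Theorem 3.1]{BGKT}}]\label{main}
Let $k_1,k_2\in\mathbb R$, and suppose that every unit vector $v\in\Ho$ satisfies
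\[
\K(v,v)\ge k_1,\qquad \Rp(v,v)\ge(n-2)k_2 .
\]
Then the inequality
\[
\Dh r_0\le \Fs(r_0,k_1)+(n-2)\Fr(r_0,k_2)
\]
holds at every point of $\Omega$, and on all of $\M$ in the sense of distributions. The last term is absent when $n=2$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{BGKT}, the denominators of $\Fs$ are printed with $2-\cos$ and $2-\cosh$ in place of $2-2\cos$ and $2-2\cosh$. This is a misprint. The function above is the one given by formula (3.1) of that paper, on which its proof relies, and the one stated in \cite{BGRV}.
\end{remark}

\subsection{The comparison functions}

Let $F(t)=\Fs(t,k_1)+(n-2)\Fr(t,k_2)$. This is the logarithmic derivative of the analytic function $D_{k_1}s_{k_2}^{n-2}$, whose first positive zero we denote by $\ell_*\in(0,\infty]$. The factorization
\[
2-2\cos\tau-\tau\sin\tau=4\sin\tfrac\tau2\left(\sin\tfrac\tau2-\tfrac\tau2\cos\tfrac\tau2\right)
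\]
and its hyperbolic counterpart show that $\ell_*$ is the smallest of $\infty$, $2\pi/\sqrt{k_1}$ (if $k_1>0$) and $\pi/\sqrt{k_2}$ (if $k_2>0$ and $n>2$). The function $F$ is continuous on $(0,\ell_*)$, and
\begin{equation}\label{ends}
F(t)\sim\frac{n+2}{t}\ \text{ as }t\downarrow0,\qquad F(t)\to-\infty\ \text{ as }t\uparrow\ell_*\ \text{ if }\ell_*<\infty .
\end{equation}

\begin{lemma}\label{local}
Assume the curvature bounds of Theorem~\ref{main}, and let $u$ and $\gamma:[0,\ell]\to\M$ be as in Section~\ref{sec:identity}. If $0<\ell<\ell_*$, then $\Dh u(\gamma(\ell))\le F(\ell)$.
\end{lemma}

\begin{proof}
Write $k=k_1$, and define $\psi$ by $\psi''=s_k$ and $\psi(0)=\psi'(0)=0$. Then $\psi'''+k\psi'=1$. Explicitly, $\psi=(t-s_k)/k$ if $k\ne0$ and $\psi=t^3/6$ if $k=0$. Substitution gives $D_k=\psi'^2-\psi\psi''$, and hence $D_k'=\psi'\psi''-\psi\psi'''$. The functions
\[
f(t)=\frac{\psi'(\ell)\psi(t)-\psi(\ell)\psi'(t)}{D_k(\ell)},\qquad q(t)=\frac{s_{k_2}(t)}{s_{k_2}(\ell)}
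\]
satisfy the boundary conditions of Proposition~\ref{index}; the function $q$ is not needed if $n=2$. Since $f'''+k_1f'$ is constant, $\int_0^\ell f'\,dt=0$ and $q''+k_2q=0$, integration by parts gives
\[
\int_0^\ell(f''^2-k_1f'^2)\,dt=f''(\ell)=\Fs(\ell,k_1),\qquad \int_0^\ell(q'^2-k_2q^2)\,dt=q'(\ell)=\Fr(\ell,k_2).
\]
The claim follows from \eqref{eq:index}.
\end{proof}

\subsection{Proof of Theorem \ref{main} outside the cut-locus}

Let $\Lambda$ be the set of covectors at $x_0$ whose restriction to $\Ho$ has norm one. The sub-Riemannian exponential map defines a smooth map
\[
\Phi:[0,\infty)\times\Lambda\to\M,\qquad \Phi(t,p)=\exp_{x_0}(tp),
\]
and $t\mapsto\Phi(t,p)$ is a horizontal curve of unit speed. Let $c(p)=\sup\{t:r_0(\Phi(t,p))=t\}\in(0,\infty]$ be its cut time. We use the following standard fact. It holds on every complete contact sub-Riemannian manifold, because such a manifold has no non-constant abnormal geodesics. See \cite[Theorem 8.72 and Chapter 11]{ABB} and \cite[Section 2]{BR}.

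\begin{lemma}[Polar coordinates]\label{polar}
The set $\mathcal U=\{(t,p):0<t<c(p)\}$ is open, and $\Phi$ maps it diffeomorphically onto the open set $\Omega$, with $r_0(\Phi(t,p))=t$. Every point of $\M\setminus\Omega$ other than $x_0$ has the form $\Phi(c(p),p)$ with $c(p)<\infty$.
\end{lemma}

In particular $r_0$ is smooth on $\Omega$. Let $x=\Phi(\ell,p)$ with $(\ell,p)\in\mathcal U$, and let $\gamma(t)=\Phi(t,p)$, so that $\gamma((0,\ell])\subset\Omega$. Since $r_0$ is $1$-Lipschitz for $d_0$, we have $\|\nabla_\Ho r_0\|\le1$, while $\langle\nabla_\Ho r_0,\gamma'\rangle=1$. Hence $\gamma'=\nabla_\Ho r_0$, and $u=r_0$ solves the eikonal equation on $\Omega$.

Let $0<\delta<t\le\ell$ with $t<\ell_*$. Lemma~\ref{local}, applied to the restriction of $\gamma$ to $[\delta,t]$, gives $\Dh r_0(\gamma(t))\le F(t-\delta)$. Letting $\delta\downarrow0$, we obtain
\[
\Dh r_0(\gamma(t))\le F(t).
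\]
If $\ell\ge\ell_*$, then \eqref{ends} would contradict the smoothness of $r_0$ at $\gamma(\ell_*)$. So $\ell<\ell_*$, and we may take $t=\ell$. This proves that $r_0<\ell_*$ and $\Dh r_0\le F(r_0)$ on $\Omega$.

\subsection{Proof of Theorem \ref{main} in the sense of distributions}

The graph of $c$ is a null set by Fubini's theorem, and $\Phi$ is a smooth map between manifolds of equal dimension. Thus $\mu(\M\setminus\Omega)=0$.

Fix a smooth positive measure $dp$ on $\Lambda$ and write $\Phi^*\mu=j(t,p)\,dt\,dp$. The density $j\ge0$ is continuous on $[0,\infty)\times\Lambda$, and it is smooth and positive on $\mathcal U$. Also $j(0,p)=0$, because $\Phi(0,\cdot)$ is constant. In polar coordinates $X=\nabla_\Ho r_0$ is $\partial_t$, so that $\Dh r_0=\operatorname{div}_\mu X=\partial_tj/j$.

Let $\varphi\in C_0^\infty(\M)$ be non-negative, and put $G=X\varphi+F(r_0)\varphi$ on $\Omega$. The pointwise inequality gives $\partial_t(\varphi j)\le Gj$. Therefore
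\[
0\le(\varphi j)(b,p)\le\int_0^bGj\,dt,\qquad 0<b<c(p).
\]
By \eqref{ends}, $G\le C(1+1/r_0)$ on the support of $\varphi$. This bound is locally integrable, since $r_0$ dominates the Riemannian distance and $\dim\M\ge3$. So the positive part of $G$ is integrable, and we may let $b\uparrow c(p)$ and integrate over $\Lambda$. We find $\int_\M G\,d\mu\ge0$. In particular $F(r_0)\varphi$ is integrable, and
\begin{equation}\label{weak}
-\int_\M\langle\nabla_\Ho r_0,\nabla_\Ho\varphi\rangle\,d\mu\le\int_\M F(r_0)\varphi\,d\mu .
\end{equation}

Finally, let $\Theta_s$ be the flow of $\nabla_\Ho\varphi$. Its orbits are horizontal, so $|r_0\circ\Theta_s-r_0|\le C|s|$. We differentiate $\int_\M(r_0\circ\Theta_s-r_0)\,d\mu$ at $s=0$ in two ways. Dominated convergence gives $\int_\M\langle\nabla_\Ho r_0,\nabla_\Ho\varphi\rangle\,d\mu$, and a change of variables gives $-\int_\M r_0\Dh\varphi\,d\mu$. Hence \eqref{weak} reads
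\[
\int_\M r_0\,\Dh\varphi\,d\mu\le\int_\M F(r_0)\varphi\,d\mu ,
\]
and the proof of Theorem~\ref{main} is complete. \qed

\section{Further comparison theorems}\label{sec:further}

\subsection{Comparison under a Ricci curvature bound}

\begin{corollary}\label{ricci}
Suppose only that $\Ric(v,v)\ge(n-1)k$ for every unit vector $v\in\Ho$. Then
\[
\Dh r_0\le(n-1)\Fs(r_0,k)
\]
on $\Omega$, and on $\M$ in the sense of distributions. If $k=0$, then $(\M,d_0,\mu)$ has the measure contraction property $\mathbf{MCP}(0,4n-3)$.
\end{corollary}

\begin{proof}
Choose $q=f'$ in Proposition~\ref{index}. The integrand becomes $(n-1)f''^2-\Ric(X,X)f'^2$, and Section~\ref{sec:main} applies with $F=(n-1)\Fs(\cdot,k)$. For $k=0$ we get $\partial_tj/j\le4(n-1)/t$, so $j(st,p)\ge s^{4n-4}j(t,p)$ for $(t,p)\in\mathcal U$ and $0<s\le1$. The contraction $\Phi(t,p)\mapsto\Phi(st,p)$ is injective on $\Omega$, and its Jacobian is $s\,j(st,p)/j(t,p)\ge s^{4n-3}$.
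\end{proof}

\begin{remark}
For $k=0$, Lee \cite{Lee} proved a Laplacian bound and $\mathbf{MCP}(0,N)$ with an unspecified $N$. For $k>0$, a diameter bound under this hypothesis is due to Nitta and Sekiya \cite{NS}.
\end{remark}

\subsection{Comparison for the Riemannian approximations}

Let $r_\ve$ be the distance from $x_0$ for the metric $g_\ve$ which agrees with $g$ on $\Ho$ and for which $\sqrt\ve\,S$ is a unit normal to $\Ho$. The next statement is the uniform estimate \cite[Theorem 3.7]{BGKT}, with $1-\lambda$ in place of the larger quantity $\min\{1,\lambda^{-1}-1\}$.

\begin{proposition}
Assume the curvature bounds of Theorem~\ref{main}. Let $x\ne x_0$ lie outside the $g_\ve$ cut-locus of $x_0$. Put $\ell=r_\ve(x)$, $\lambda=\|\nabla_\Ho r_\ve(x)\|^2$ and $k=\lambda k_1$, and suppose that $\lambda>0$. Whenever the right-hand side is defined,
\[
\Dh r_\ve(x)\le\frac{1-\lambda}{\ell}+\frac{\lambda D_k'(\ell)+\ve\ell s_k'(\ell)}{\lambda D_k(\ell)+\ve\ell s_k(\ell)}+(n-2)\Fr(\ell,\lambda k_2).
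\]
\end{proposition}

\begin{proof}
Define $X,h,A$ as before, with $u=r_\ve$. Now $\|X\|^2+\ve h^2=1$, and the minimizing geodesic $\gamma$ is an integral curve of $N=X+\ve hS$. Differentiation gives $\langle AV,N\rangle=0$ for all $V$, so $AN=-h\J X$ by \eqref{skew}. Thus $X'=-h\J X$, and $h$ and $\|X\|^2=\lambda$ are constant along $\gamma$.

For any $W$ along $\gamma$, put $e=\langle W,S\rangle'-\langle \J X,W\rangle$. We repeat the proof of Lemma~\ref{key}, differentiating along $N$. This time $[N,W]=Z+(e-\ve Wh)S$, and $\langle AS,W\rangle=Wh$. So the second of the four terms gains $(e-\ve Wh)Wh$, and the fourth gains $e\,Wh$. The right-hand side of \eqref{identity} therefore increases by $2e\,Wh-\ve(Wh)^2$, which is at most $e^2/\ve$.

As before, we integrate from $\gamma(\delta)$ and then let $\delta\downarrow0$. By continuity it suffices to compute with $\delta=0$. We use three kinds of fields.
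\begin{itemize}
\item The fields $qE_i$ with $q=s_{\lambda k_2}/s_{\lambda k_2}(\ell)$ have $e=0$. They contribute at most $(n-2)\Fr(\ell,\lambda k_2)$.
\item The field $W=\frac{t}{\ell\sqrt\lambda}(X-\lambda N)$ satisfies $\nabla^2u(W,W)=\nabla^2u(X,X)/\lambda$ at $x$. It contributes at most $\big((1-\lambda)^2+\lambda\ve h^2\big)/\ell=(1-\lambda)/\ell$.
\item With $\psi''=s_k$ as in Lemma~\ref{local}, take
\[
W=\frac{f'}{\sqrt\lambda}\J X+\sqrt\lambda\Big(f-\frac t\ell f(\ell)\Big)S,\qquad f(t)=\frac{\lambda\psi'(\ell)\psi(t)+(\ve\ell-\lambda\psi(\ell))\psi'(t)}{\lambda D_k(\ell)+\ve\ell s_k(\ell)} .
\]
Then $W(0)=0$, $W(\ell)=\J X/\sqrt\lambda$ and $f'''+kf'=\lambda f(\ell)/(\ve\ell)$. This field contributes at most
\[
\int_0^\ell(f''^2-kf'^2)\,dt+\frac{\lambda f(\ell)^2}{\ve\ell}=f''(\ell),
\]
which is the middle term of the claimed bound.
\end{itemize}
Adding the three contributions completes the proof.
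\end{proof}

\end{document}
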